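\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Spirals and Zippers:\\ Unfolding Convex Polyhedra with One Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex polyhedron can be opened by cutting along a single path through all of its vertices, and the cut is free to cross faces. The path is a ``spiral'' if it never descends. We prove that some convex polyhedra have no spiral net: however they are oriented, every spiral unfolds with overlap. This holds for every sufficiently fine polyhedron inscribed in a smooth, positively curved surface that has no two umbilics with opposite normals.

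Our second result uses a path that doubles back. Every convex polyhedron with two vertices of total angle less than $\pi$ can be cut along one path and unfolded to a simple polygon, whatever its other vertices may be. Consequently, every convex polyhedron has such a ``zipper net'' after a suitable affine stretch. We do not decide whether the stretch can always be omitted.
\end{abstract}

\section{Introduction}

Let $P$ be the surface of a convex polyhedron in $\R^3$. We write $\theta(v)$ for the total angle at a vertex $v$, and $\omega(v)=2\pi-\theta(v)$ for its curvature.

A \emph{zipper} is a simple path on $P$, made of finitely many geodesic arcs, that begins and ends at vertices and contains every vertex. Cutting $P$ along a zipper gives a flat closed disk $U$, bounded by the two \emph{banks} of the cut. Laying $U$ out in the plane defines its \emph{development} $\dev:U\to\R^2$. We have a \emph{zipper net} if $\dev$ is injective, so that its image is a simple polygon. The unfolding \emph{overlaps} if two distinct interior points of $U$ have the same image.

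A zipper is a \emph{spiral} for the unit vector $e$ if the height $\ip{\cdot}{e}$ never decreases along it. Horizontal portions are allowed. Spiral unfoldings were introduced by O'Rourke~\cite{Spiral}, who also requires the path to wind in one sense. We drop that requirement, which makes our negative result stronger.

We consider two questions.
\begin{enumerate}
\item Can every convex polyhedron be oriented so that some spiral unfolds it without overlap?
\item Does every convex polyhedron have a zipper net?
\end{enumerate}
We answer the first in the negative. The second is Problem~77 of the Open Problems Project~\cite{TOPP}, and for it we obtain a partial answer.

\subsection{Examples}

Recall that a point of a smooth surface is an \emph{umbilic} if its principal curvatures are equal. Call a smooth closed convex surface \emph{unbalanced} if its Gaussian curvature is positive and no two of its umbilics have opposite outer normals.

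\begin{ex}\label{exS}
For small $\varepsilon>0$, the surface with support function
\[
h(u)=\sqrt{u_1^2+4u_2^2+9u_3^2}+\varepsilon u_1^3,\qquad |u|=1,
\]
is unbalanced.
\end{ex}

\begin{proof}
The radii of curvature at the point with normal $u$ are the eigenvalues of $\nabla^2h+hI$, where $\nabla^2$ is the Hessian on the unit sphere. They are positive for small $\varepsilon$. If they are equal both at $u$ and at $-u$, then the Hessians of the even part and of the odd part of $h$ are each scalar at $u$.

The even part is the support function of an ellipsoid with semiaxes $1,2,3$. Its four umbilics lie in the plane of the first and third axes, and off those axes. So $0<|u_1|<1$. But then
$\nabla^2(u_1^3)=6u_1\,du_1\otimes du_1-3u_1^3I$
is not scalar.
\end{proof}

Call a vertex $v$ \emph{sharp} if $\theta(v)<\pi$.

\begin{ex}\label{exStretch}
Let $e$ be perpendicular to no edge of $P$, and stretch $P$ by a factor $t$ in direction $e$. As $t\to\infty$, all edges leaving the lowest vertex tend to the direction $e$, and so the total angle there tends to $0$. The same happens at the highest vertex. Thus both are sharp for all large $t$.
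\end{ex}

\subsection{Unfolding Along Trees and Paths}

If the cut may be any tree, every convex polyhedron has a net: both the source unfolding~\cite{SS} and the star unfolding~\cite{AO} avoid overlap. If the tree must consist of edges, we have D\"urer's problem, which Barish recently answered in the negative (see the account in~\cite{Prism}). Ghomi~\cite{Ghomi} proved that an edge net always exists after an affine stretch.

Cuts along a Hamiltonian path of edges go back to Shephard~\cite{Shephard}. Demaine, Demaine, Lubiw, Shallit and Shallit~\cite{Zippers} found such nets for the Platonic and Archimedean solids, and introduced general zipper unfoldings. Some polyhedra have no Hamiltonian path of edges, and no affine map changes that. So cuts across faces are necessary in both of our questions.

O'Rourke~\cite{Spiral} found spiral nets for the Platonic and Archimedean solids, and observed that overlap is common for generic polyhedra. As far as we know, no polyhedron had been proved to overlap for all spirals in all orientations. The difficulty is that a spiral may wind and wiggle arbitrarily between consecutive vertices. The ``apple-peel'' unfoldings of Yoshino and Chaidee~\cite{Apple} differ in this respect, because they keep faces whole.

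Our proofs use two earlier ideas. The first is that a cut in a nearly flat region opens by a small rotation about the centroid of the curvature behind it. This underlies the monotonicity condition of Barvinok and Ghomi~\cite{BG}, who build on work of Tarasov; see also O'Rourke's radially monotone cuts~\cite{RM}. The second is to cut from each vertex to a curve along a shortest path, and to fill the resulting gaps so as to obtain a convex set. This is due to Itoh, O'Rourke and V\^\i lcu~\cite{IOV}. Kiazyk and Lubiw~\cite{KL} studied these cuts when the curve is an open geodesic.

\subsection{Summary of Results}

\begin{itemize}
\item Theorem~\ref{thmSpiral}: If the vertices of $P$ are sufficiently dense in an unbalanced surface, then every spiral on $P$ overlaps, in every orientation.
\item Theorem~\ref{thmZipper}: If $P$ has $n$ vertices, two of them sharp, then $P$ has a zipper net whose cut consists of at most $3n$ geodesic arcs.
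\item Corollary~\ref{coAffine}: Every convex polyhedron has an affine image with a zipper net.
\end{itemize}

For the first result, dense vertices force a spiral to shadow a long arc of a horizontal section. The two banks then develop near two slightly rotated copies of an elliptical arc, and these cross. For the second, the zipper outlines two thin ``combs'' whose teeth reach the vertices. The rest of $P$ develops inside a convex set, and the combs develop in two disjoint half-strips outside it. The two proofs are independent.

\section{Preliminaries}

We use the standard facts that a shortest path on $P$ is a simple geodesic and has no vertex in its relative interior~\cite{DO}.

\begin{lm}\label{lmConvex}
Let $F$ be a compact flat disk with no interior cone points. If its boundary is piecewise smooth and locally convex, then $F$ develops isometrically onto a planar convex set.
\end{lm}

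\begin{proof}
Every point of $F$ has a neighborhood isometric to a planar convex set. So a shortest path between two points of $F$ is locally straight, and develops to a segment of the same length.
\end{proof}

Next we describe how a plane section develops. Let $C$ be the section of a smooth or polyhedral convex surface by a plane with unit normal $e$. We assume that the plane meets the interior of the body, and we consider only arcs of $C$ that avoid vertices. Let $\nu$ be the outer normal of the surface along $C$. Where $C$ crosses an edge, let $\nu$ run along the short great-circle arc between the two face normals.

The vector $T=e\times\nu/|e\times\nu|$ runs through the directions of the supporting lines of the convex curve $C$. Hence its direction angle $\vartheta$ in the plane of $C$ is monotone. We orient the surface by its inner normal.

\begin{lm}\label{lmTurn}
The direction angle $\psi$ of the development of $C$ satisfies
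\[
d\psi=-\ip{\nu}{e}\,d\vartheta .
\]
In particular, an arc of $C$ turns no more in its development than in its own plane.
\end{lm}

\begin{proof}
Flattening an edge rotates the tangent plane about that edge, which is parallel transport along the arc traced by $\nu$. Thus in both the polyhedral and the smooth case, $d\psi=\ip{dT}{-\nu\times T}$. Now $dT=(e\times T)\,d\vartheta$, and $\ip{e\times T}{\nu\times T}=\ip{e}{\nu}$.
\end{proof}

Fix an axis crossing the interior of the section transversally, and parametrize $C$ by the angle $\varphi$ about that axis. Going around $C$ repeatedly gives a development defined for all $\varphi\in\R$.

\begin{lm}\label{lmConverge}
Let convex polyhedra $P_j$ converge to a smooth convex surface $S$ in the Hausdorff metric. Let $C_j$ be vertex-free sections of $P_j$ whose planes converge to the plane of a section $C$ of $S$. Normalize their developments to agree with that of $C$, in position and direction, at $\varphi=0$. Then their positions and directions converge uniformly on bounded intervals of $\varphi$.
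\end{lm}

\begin{proof}
A limit of supporting planes is a supporting plane, and $S$ has only one at each point. So the outer normals along $C_j$ converge uniformly to those along $C$. Hence $\vartheta$, $\ip{\nu}{e}$ and the speed $ds/d\varphi$ all converge uniformly to continuous limits. Because the functions $\vartheta$ are monotone, the Stieltjes integrals of Lemma~\ref{lmTurn} converge uniformly on bounded intervals. This gives the directions, and one more integration gives the positions.
\end{proof}

\section{A level curve that crosses itself}

Let $S$ be a smooth closed convex surface of positive curvature, and let $o$ be its lowest point for the direction $e$. We use the vertical axis through $o$, and write $C_a$ for the section at height $a>0$ above $o$.

\begin{lm}\label{lmCross}
Suppose $o$ is not an umbilic. Then there are $a,\mu>0$ and a choice of the origin of $\varphi$ such that the development $D$ of $C_a$ has the following property.

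Let $I$ be either $I_1=[-\pi/4,\pi/4]$ or $I_2=I_1+\pi$. Let $\varphi:[0,1]\to I$ be a continuous function running from one end of $I$ to the other. If two planar paths $L,R$ satisfy
\[
|L(s)-D(\varphi(s))|<\mu,\qquad |R(s)-D(\varphi(s)-2\pi)|<\mu
\]
for all $s$, then $L$ and $R$ have a point in common.
\end{lm}

\begin{proof}
Identify the horizontal plane with $\mathbb{C}$. Near $o$ the surface is the graph of
\[
f(w)=\tfrac12(k_1w_1^2+k_2w_2^2)+O(|w|^3),\qquad 0<k_1<k_2 .
\]
Measure $\varphi$ from the $w_1$-axis, and scale $C_a$ and its development by $1/\sqrt{2a}$. As $a\to0$, the scaled curve $w_a(\varphi)$ converges in $C^2$ to the ellipse $E$ given by $k_1w_1^2+k_2w_2^2=1$. Along it,
\[
-\ip{\nu}{e}=1-a\,q(w_a)+o(a),\qquad q(w)=k_1^2w_1^2+k_2^2w_2^2 .
\]
Put $\chi(\varphi)=\int_0^\varphi(1+\ip{\nu}{e})\,d\vartheta$ and $\Omega=\chi(2\pi)$. Then $\Omega>0$ and $\Omega\to0$. By Lemma~\ref{lmTurn} we may take
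\[
D(\varphi)=w_a(0)+\int_0^\varphi \exp(-i\chi)\,dw_a .
\]
So $D$ converges to $E$ in $C^1$ on bounded intervals.

Because $\chi(\varphi+2\pi)=\chi(\varphi)+\Omega$, the point $D(\varphi+2\pi)$ is the image of $D(\varphi)$ under the rotation by $-\Omega$ about a fixed center $b$. Integration by parts locates $b$:
\begin{align*}
(\exp(-i\Omega)-1)(w_a(0)-b)&=D(2\pi)-D(0)\\
&=-i\Big(\Omega\,w_a(0)-\int_0^{2\pi}w_a\,d\chi\Big)+O(\Omega^2).
\end{align*}
Thus $b=\Omega^{-1}\int_0^{2\pi} w_a\,d\chi+O(\Omega)$. This tends to the centroid of $E$ for the measure $q\,d\vartheta$, which is $0$ by central symmetry.

Use polar coordinates $(r,\beta)$ about $b$. For small $a$, the arc $D(I_1)$ is a graph $r=\rho(\beta)$ over an interval containing $[-\pi/5,\pi/5]$. The arc $D(I_1-2\pi)$ is then the graph $r=\rho(\beta-\Omega)$. The major axis of $E$ has direction $0$. So $\rho'>0$ on a fixed neighborhood of $-\pi/8$, and $\rho'<0$ on a fixed neighborhood of $\pi/8$. Therefore, for small $a$, the first arc is strictly farther from $b$ than the second on the ray $\beta=-\pi/8$, and strictly nearer on the ray $\beta=\pi/8$. The same holds for $I_2$, with all angles increased by $\pi$. Fix such an $a$.

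If $\mu$ is small enough, $L$ and $R$ contain subpaths that stay in the sector between these two rays, avoid $b$, and join one ray to the other. Their endpoints occur in opposite orders on the two rays. So they meet.
\end{proof}

\section{Polyhedra with no spiral net}

A set $V\subset S$ is \emph{$\delta$-dense} if every point of $S$ is within distance $\delta$ of $V$.

\begin{thm}\label{thmSpiral}
For every unbalanced surface $S$ there is a $\delta>0$ with the following property. If $P$ bounds the convex hull of a finite $\delta$-dense subset of $S$, then for every direction $e$, every spiral on $P$ unfolds with overlap.
\end{thm}

\begin{proof}
Suppose not. Then there are polyhedra $P_j$ whose vertex sets are $(1/j)$-dense in $S$, and spirals $\gamma_j$ for directions $e_j$, whose disks $U_j$ do not overlap. Passing to a subsequence, $e_j\to e$. The lowest and highest points of $S$ for $e$ are not both umbilics. Reversing all directions and spirals if necessary, we may assume that the lowest point $o$ is not one. Fix $a$, $\mu$ and $D$ from Lemma~\ref{lmCross}.

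Heights on $P_j$ are measured from $o$ in direction $e_j$, and $\varphi$ is the angle about the fixed axis through $o$ in direction $e$. Throughout, $o(1)$ refers to $j\to\infty$.

\paragraph{Step 1: The spiral traverses $I_1$ or $I_2$.}
Let $A_j$ be the open band of $P_j$ between heights $a$ and $a+\varepsilon_j$. Choose $\varepsilon_j\to0$ so slowly that $A_j$ contains a vertex in each of the two angular gaps between $I_1$ and $I_2$.

Because $\gamma_j$ never descends, $\gamma_j\cap A_j$ is a single arc crossing the band. Choose $\varphi$ continuously along it. This arc visits both gaps. So, after adding a multiple of $2\pi$ to $\varphi$, it has a subarc $\gamma'$ on which $\varphi$ stays in $I\in\{I_1,I_2\}$ and runs from one end of $I$ to the other. Let $[t_1,t_2]$ be the range of heights on $\gamma'$. We allow $t_1=t_2$.

In the universal cover of $A_j$, the region between the chosen lift of $\gamma_j\cap A_j$ and its shift by $-2\pi$ is a copy of the part of $U_j$ over $A_j$. This gives a continuous real-valued angle $\tilde\varphi$ on that part of $U_j$. It equals $\varphi$ on one bank and $\varphi-2\pi$ on the other.

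Call a height $t$ in the band \emph{regular} if its level curve contains no vertex and meets $\gamma_j$ in just one point. All but finitely many heights are regular. A regular level curve becomes one arc of $U_j$, running from bank to bank. Let $D_t$ be its development, normalized as in Lemma~\ref{lmConverge}. There is an orientation-preserving rigid motion $G_t$ such that
\begin{equation}\label{eqG}
\dev(p)=G_t\big(D_t(\tilde\varphi(p))\big)\quad\text{for all $p\in U_j$ at height $t$.}
\end{equation}
By Lemma~\ref{lmConverge}, $D_t$ differs from $D$ by $o(1)$ in position and direction on bounded intervals, uniformly in $t$.

\paragraph{Step 2: The motions $G_t$ nearly agree.}
A \emph{meridian} is a curve on which $\tilde\varphi$ is constant. Call two regular heights $t,t'$ \emph{linked} if some meridian with $|\tilde\varphi|\le8\pi$ joins their levels through the interior of $U_j$.

Such a meridian is a plane section, transversal to the level curves. It has length $o(1)$, and the surface normals along it differ by $o(1)$. Hence it turns by $o(1)$ in its plane, and by Lemma~\ref{lmTurn} also in the development. Moreover, it meets the two level curves at angles that differ by $o(1)$. So at its two ends, the developed level curves have positions and directions within $o(1)$ of each other. The same is true of $D_t$ and $D_{t'}$ at this value of $\tilde\varphi$. By~\eqref{eqG}, $G_t^{-1}G_{t'}$ is within $o(1)$ of the identity.

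Any two regular heights in $(t_1,t_2)$ are linked. Indeed, at these heights the spiral lies in $\gamma'$, and so it misses the meridian whose angle is the midpoint of $I$ minus $\pi$.

The level $t_1$ meets the spiral in a point or an arc. This is not the whole level curve, because the spiral is simple. So some meridian crosses that level away from the spiral, with $\tilde\varphi$ within $4\pi$ of $I$. It links all regular heights sufficiently near $t_1$, on either side. The same holds at $t_2$.

Thus $[t_1,t_2]$ has an open neighborhood $J$ in which any two regular heights are connected by at most three links. Shrinking $J$, we also have $|\tilde\varphi|\le 8\pi$ at all heights in $J$. Place the development so that one of these $G_t$ is the identity. Then
\begin{equation}\label{eqClose}
|\dev(p)-D(\tilde\varphi(p))|=o(1)
\end{equation}
uniformly over all $p$ at regular heights in $J$. By continuity, \eqref{eqClose} holds at all heights in $J$.

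\paragraph{Step 3: The banks cross.}
For large $j$, \eqref{eqClose} shows that the developments of the two banks of $\gamma'$ satisfy the hypotheses of Lemma~\ref{lmCross}. These banks are disjoint arcs of $\partial U_j$, because the endpoints of $\gamma_j$ lie outside $A_j$. Push them slightly into the interior of $U_j$, keeping them disjoint. The strict inequalities of the lemma persist, so their developments meet. Two distinct interior points of $U_j$ now have the same image, a contradiction.
\end{proof}

Together with Example~\ref{exS}, this answers our first question.

\begin{co}
There is a convex polyhedron that has no non-overlapping spiral unfolding in any orientation.
\end{co}

\section{A convex set and two half-strips}\label{secBody}

We turn to the second question. Let $x$ and $y$ be distinct sharp vertices of $P$, and let $\lambda:[0,\ell]\to P$ be a shortest path from $x$ to $y$, parametrized by arc length. Cutting along $\lambda$ gives a disk $M$ with two banks $\lambda^-$ and $\lambda^+$. We name them so that the counterclockwise boundary of $M$ runs from $x$ to $y$ along $\lambda^-$ and returns along $\lambda^+$.

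For each other vertex $v$, choose a shortest path $\tau_v$ from $v$ to $\partial M$. Let $h_v$ be its length, and call its endpoint on $\partial M$ its \emph{foot}.

\begin{lm}\label{lmTeeth}
Each $\tau_v$ meets one of the banks perpendicularly, at a parameter $s_v\in(0,\ell)$. The paths $\tau_v$ are pairwise disjoint in $M$.
\end{lm}

\begin{proof}
Both angles between $\tau_v$ and $\partial M$ at the foot are at least $\pi/2$, for otherwise sliding the foot would shorten $\tau_v$. So the foot is neither $x$ nor $y$, and both angles are right angles.

Suppose $\tau_v$ and $\tau_w$ meet, with $v\ne w$. If they meet in the interior of $M$, exchanging their tails gives shortest paths again. These have no corners, so the tails coincide. In every case, then, the two paths have the same foot and leave it in the same direction. The longer one passes through a vertex, which is impossible.
\end{proof}

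Cut $M$ along every $\tau_v$. Between the two sides of this cut insert a circular sector of radius $h_v$ and angle $\omega(v)$, with its center at $v$. Call the resulting disk $F$.

\begin{lm}\label{lmF}
$F$ is isometric to a planar convex set. It has corners at $x$ and $y$, and both boundary arcs between them have length at least $\ell$.
\end{lm}

\begin{proof}
Each $v$ is now an interior point of total angle $2\pi$. The boundary consists of the pieces of $\lambda^\pm$, together with circular arcs that curve toward the interior. Where a piece meets an arc, two right angles add up to $\pi$. The only corners are $x$ and $y$, with angles less than $\pi$. Apply Lemma~\ref{lmConvex}.
\end{proof}

From now on $F$ lies in the plane. Let $t_x$ and $t_y$ be the unit tangents of $\partial F$ leaving $x$ and $y$ counterclockwise. Let $n_x$ and $n_y$ be the corresponding outer normals. Define two half-strips:
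\begin{align*}
H_x&=\{x+s\,t_x+h\,n_x:\ 0\le s<\ell,\ h\ge0\},\\
H_y&=\{y+s\,t_y+h\,n_y:\ 0\le s<\ell,\ h\ge0\}.
\end{align*}
Each stands on a supporting line of $F$, on the side away from $F$.

\begin{lm}\label{lmStrips}
$H_x$ and $H_y$ are disjoint.
\end{lm}

\begin{proof}
Let $N$ be the counterclockwise arc of $\partial F$ from $y$ to $x$. Let $\alpha>0$ be the total turn from $t_y$ to $t_x$ along $N$, including the corner at $x$. The turn from $t_x$ onward to $t_y$ is $2\pi-\alpha$, so by symmetry we may assume $\alpha\le\pi$. We have
\[
\ip{t_y}{t_x}=\ip{n_y}{n_x}=\cos\alpha,\qquad \ip{n_y}{t_x}=-\sin\alpha .
\]

Suppose first that $\alpha<\pi/2$. Every tangent of $N$ makes an angle at most $\alpha$ with $t_x$, and $N$ has length at least $\ell$. So $\ip{x-y}{t_x}\ge\ell\cos\alpha$. For $z=y+s\,t_y+h\,n_y\in H_y$ this gives
\[
\ip{z-x}{t_x}\le(s-\ell)\cos\alpha-h\sin\alpha<0 .
\]
But $\ip{z-x}{t_x}\ge0$ on $H_x$.

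Now suppose $\pi/2\le\alpha\le\pi$. For $z=x+s\,t_x+h\,n_x\in H_x$,
\[
\ip{z-y}{n_y}=\ip{x-y}{n_y}-s\sin\alpha+h\cos\alpha ,
\]
and all three terms are nonpositive. On $H_y$ the left side is nonnegative. So a common point must lie on the base of $H_y$, and $x$ must lie on the line of that base. Since $y$ is a corner, $N$ is then the straight segment $yx$, and the base of $H_y$ lies in $N\setminus\{x\}$. Since $x$ is a corner, $\ip{z-x}{n_x}<0$ on $N\setminus\{x\}$. So this set misses $H_x$.
\end{proof}

\section{Zipping between two sharp vertices}

The cuts of Section~\ref{secBody} form a tree with a branch to every vertex. We now trade each branch for a narrow detour, and join the detours into one path.

\begin{thm}\label{thmZipper}
Let $P$ be a convex polyhedron with $n$ vertices, two of which, $x$ and $y$, have total angle less than $\pi$. Then $P$ has a zipper net whose cut runs from $x$ to $y$ and consists of at most $3n$ geodesic arcs.
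\end{thm}

\begin{proof}
Choose $\eta\in(0,\ell/2)$ so that every $s_v$ lies in $(\eta,\ell-\eta)$, and let $\delta>0$ be small.

\paragraph{The combs.}
Define a piecewise linear function $g^+$ on $[0,\ell-\eta]$ by interpolating the following values. It vanishes at both ends, and for each $v$ with its foot on $\lambda^+$,
\[
g^+(s_v)=h_v,\qquad g^+(s_v\pm\delta)=\delta .
\]
If there is no such $v$, use instead the value $\delta$ at the midpoint. Define $g^-$ on $[\eta,\ell]$ in the same way, from the feet on $\lambda^-$. The \emph{combs} are the planar polygons
\[
K^\pm=\{(s,h):\ 0\le h\le g^\pm(s)\},
\]
with $s$ in the respective domains.

Send $(s,h)\in K^\pm$ to the point of $M$ at distance $h$ along the perpendicular from $\lambda^\pm(s)$. As $\delta\to0$, each comb shrinks to its base together with its vertical segments of lengths $h_v$. By Lemma~\ref{lmTeeth}, these two compact trees are embedded disjointly in $M$. The map is a local isometry near them, and at each vertex a comb occupies only a sector whose angle tends to $0$. So for small $\delta$ both combs are embedded in $M$, and they are disjoint. We regard them as subsets of $M$.

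\paragraph{The zipper.}
Start at $x$ and follow the graph of $g^+$ to $\lambda(\ell-\eta)$. Return along $\lambda$ to $\lambda(\eta)$. Then follow the graph of $g^-$ to $y$.

Each graph touches $\lambda$ only at its own endpoints, so this path is simple. It contains every vertex. It has at most $3(n-2)+5\le3n$ geodesic arcs.

\paragraph{The net.}
Let $B$ be the closure of $M\setminus(K^+\cup K^-)$. It meets $\partial M$ exactly in $\lambda^-[0,\eta]$ and $\lambda^+[\ell-\eta,\ell]$. The zipper leaves these two portions of $\lambda$ uncut. So the disk $U$ consists of $B$, with $K^+$ attached along $\lambda^-[0,\eta]$ and $K^-$ attached along $\lambda^+[\ell-\eta,\ell]$.

Each $\tau_v$ meets $B$ only at $v$. Therefore $B$ is unaffected by the cuts and insertions that produced $F$, and it develops injectively as a subset of $F$.

The base of $K^+$ develops as a segment of length $\ell-\eta$ leaving $x$ in direction $t_x$. Its teeth point away from $F$. So $K^+$ develops injectively into $H_x$. Likewise $K^-$ develops injectively into $H_y$. By Lemma~\ref{lmStrips}, the two developed combs are disjoint.

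Finally, $H_x$ meets $F$ only along the first straight piece of $\lambda^-$, and it does not contain $y$. The points of $B$ that remain on this piece are those of $\lambda^-[0,\eta]$. So $B$ and $K^+$ meet in the plane exactly where they are attached in $U$. The same holds for $B$ and $K^-$. Hence $\dev$ is injective on $U$.
\end{proof}

Example~\ref{exStretch} now gives a counterpart for zippers of Ghomi's theorem.

\begin{co}\label{coAffine}
Let $P$ be any convex polyhedron, and let $e$ be perpendicular to none of its edges. Every sufficiently large stretch of $P$ in direction $e$ has a zipper net. In particular, every combinatorial type of convex polyhedron has a realization with a zipper net.
\end{co}

\section{Remarks and Open Problems}

{\bf 1.}
The zipper problem for arbitrary convex polyhedra is not settled here. Our construction needs the corners of $F$ at $x$ and $y$ to be convex. At an end whose angle exceeds $\pi$, the base of a comb need not lie on a supporting line. \emph{Does one sharp vertex suffice?}

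\medskip
\noindent{\bf 2.}
Theorem~\ref{thmSpiral} does not apply to ellipsoids, whose umbilics come in opposite pairs. For the sphere, Lemma~\ref{lmCross} gives nothing in any direction. \emph{Does the convex hull of $n$ random points on a sphere have a spiral net, in some orientation, with probability tending to zero?}

\medskip
\noindent{\bf 3.}
The proof of Theorem~\ref{thmSpiral} uses compactness and gives no value of $\delta$. \emph{What is the least number of vertices of a convex polyhedron with no spiral net?}

\end{document}
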